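\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hj}{\mathcal H_j}
\newcommand{\pv}{\mathrm{p.v.}\,}

\title{{\bf Control of the maximal singular integral for odd kernels: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an odd smooth homogeneous Calder\'on--Zygmund operator. Mateu,
Orobitg, P\'erez and Verdera proved that three properties of $T$ are
equivalent: the pointwise bound $T^*f\le C\,M^2(Tf)$, the bound
$\|T^*f\|_2\le C\,\|Tf\|_2$, and a factorization of $T$ tied to a
divisibility property of the spherical harmonics of its kernel. We give a
short proof which uses only textbook material and treats all kernels at
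once. It needs no reduction to polynomial kernels, no compactness argument
and no combinatorial identities. Sufficiency of the factorization follows
from two series for the same function, one used inside the unit ball and the
other outside. Necessity follows by averaging the truncations and taking a
greatest common divisor.
\end{abstract}

\section{Introduction: the model example}

Let $Hf=\pv\frac1x*f$ be the Hilbert transform, without its normalizing
constant, and let $B=(-1,1)$. The truncation of $H$ at level $1$ is
convolution with $\frac1x\chi_{B^c}$. If we can solve
$Hb=\frac1x\chi_{B^c}$, then this truncation is $f\mapsto b*Hf$, and so it is
expressed through $Hf$ alone. Since $H^2=-\pi^2I$, the solution can be
written in two ways:
\begin{equation}\label{model}
b=-\frac1{\pi^2}\,H\Big(\frac1x\,\chi_{B^c}\Big)
 =\delta_0+\frac1{\pi^2}\,H\Big(\pv\frac1x\,\chi_B\Big).
\end{equation}
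Use the first expression for $|x|<1$ and the second for $|x|>1$. In both
cases $H$ is evaluated away from the support of its argument, so elementary
bounds on the kernel are enough to estimate $b$. They show that $b$ is at
most logarithmic at $\pm1$ and is $O(x^{-2})$ at infinity, in agreement with
the exact formula $b(x)=\frac1{\pi^2x}\log\big|\frac{1+x}{1-x}\big|$.
Convolution with such a function is dominated by $M^2=M\circ M$, where $M$ is
the Hardy--Littlewood maximal operator. Thus the maximal Hilbert transform
satisfies $H^*f\le C\,M^2(Hf)$.

This is a form of Cotlar's inequality $T^*f\le C(M(Tf)+Mf)$ in which the term
$Mf$ is absent. Such estimates were first studied by Mateu and Verdera
\cite{MV}, who showed that $T^*f\le C\,M(Tf)$ is true for the Beurling
transform and false for the Hilbert transform. The even kernels for which it
holds were determined by Mateu, Orobitg and Verdera \cite{MOV}. The odd case,
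with $M^2$ in place of $M$, is the main theorem of Mateu, Orobitg, P\'erez and
Verdera \cite{MOPV}. Their proof builds on \cite{MOV}. In each direction it
deals first with polynomial kernels and then passes to the limit, and the
necessity part rests on a long computation with binomial sums.

Verdera's survey \cite{V} explains that proof in special cases. Bosch-Cam\'os,
Mateu and Orobitg \cite{BMO} extended the theorem to weighted $L^p$ spaces,
relying on the earlier arguments. For a single higher order Riesz transform,
Kucharski, Kwa\'snicki and Wr\'obel \cite{KKW} computed the function $b$ from
Bochner's relation, and Kucharski and Kwa\'snicki \cite{KK} used the formula to
shorten the proof of the dimension-free $L^p$ estimates. We know of no simpler
proof of the characterization for general kernels than the one in
\cite{MOPV}. The purpose of this paper is to supply one.

\section{Main result}

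Write $B$ for the open unit ball of $\Rn$, $\Sp$ for the unit sphere, $\sigma$
for the normalized measure on $\Sp$, and $\xi'=\xi/|\xi|$. A smooth homogeneous
Calder\'on--Zygmund operator is an operator $Tf=\pv K*f$ with
$$
K(x)=\frac{\Omega(x')}{|x|^n},\qquad \Omega\in C^\infty(\Sp)\ \text{real},
\qquad \int_\Sp\Omega\,d\sigma=0 .
$$
Its truncations and its maximal operator are
$$
T^\epsilon f(x)=\int_{|y|>\epsilon}K(y)f(x-y)\,dy,\qquad
T^*f=\sup_{\epsilon>0}|T^\epsilon f| .
$$
We take $M$ to be the centered maximal operator over balls. The other usual
versions are pointwise comparable to it.

Let $\Hj$ be the space of real harmonic polynomials that are homogeneous of
degree $j$, and expand
\begin{equation}\label{expansion}
\Omega=\sum_{j\ge1}P_j\quad\text{on }\Sp,\qquad P_j\in\Hj .
\end{equation}
For odd $\Omega$ only odd $j$ occur. The higher order Riesz transform
associated with $Y\in\Hj$, $j\ge 1$, is the operator with kernel
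$$
K_Y(x)=\frac{Y(x)}{|x|^{n+j}} .
$$
Finally, $A$ denotes the algebra of operators $\lambda I+S$, with $\lambda$
real and $S$ a smooth homogeneous Calder\'on--Zygmund operator.

\begin{teor}[{\cite[Theorem 1]{MOPV}}]\label{main}
Suppose that $\Omega$ is odd and not identically zero. The three conditions
below are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for $f\in L^p(\Rn)$,
$1\le p<\infty$,
$$T^*f(x)\le C\,M^2(Tf)(x),\qquad x\in\Rn .$$
\item[(ii)] There is a constant $C$ such that
$$\|T^*f\|_2\le C\,\|Tf\|_2,\qquad f\in L^2(\Rn).$$
\item[(iii)] $T=R\circ U$, where $U$ is invertible in $A$ and $R$ is the odd
higher order Riesz transform associated with a homogeneous harmonic
polynomial $P$ that divides every $P_j$ in $\R[x_1,\dots,x_n]$.
\end{enumerate}
\end{teor}

Since $M$ is bounded on $L^2$, (i) implies (ii), and only the case $p=2$ of
(i) is needed for this. We comment on the other two implications and on where
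their ingredients come from.

\medskip
{\bf Remark 1.} For ``(iii) implies (i)'', the sufficient condition, we solve
$Tb=K\chi_{B^c}$, as in \cite{MV,MOV,MOPV}. Up to normalization, our $b$ is
the sum of the series in \cite[Section 6]{MOPV}, and the use of an orthonormal
basis of $\Hj$ to represent its terms is also taken from \cite{MOV,MOPV}.
Splitting off $\delta_0$ as in \eqref{model} goes back to \cite{MV} for first
order Riesz transforms, and was done for each fixed order in
\cite[Section 4]{BMO}. Our observation is that $\delta_0$ can be split off from
the whole series at once. This gives the decay of $b$, which in \cite{MOPV}
requires a second construction for polynomial kernels and a compactness
argument.

\medskip
{\bf Remark 2.} For ``(ii) implies (iii)'', the necessary condition, we start
from Plancherel's theorem, as in \cite{MOV,MOPV}. We then use all the
truncations together to bound each $P_j$ pointwise by the multiplier of $T$.
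This replaces the Zero Sets Lemma of \cite{MOPV}, the combinatorial lemmas and
the passage to the limit. The recursive division process is replaced by a
single division by the greatest common divisor of the $P_j$. The orthogonality
argument that identifies this divisor is classical. It is the one showing that
non-constant factors of a homogeneous harmonic polynomial change sign (see
\cite[Section 4]{LM}), and it also appears in \cite[Remark 1]{MOV}.

\medskip
Section 3 collects standard facts and two elementary lemmas. The sufficient
condition for $p>1$ is proved in Section 4 and the necessary condition in
Section 5. Section 6 adds the limiting argument for $p=1$ and a comment on even
kernels. No result of \cite{MV,MOV,MOPV} is used in the proof of
Theorem~\ref{main}.

\section{Some preliminaries}

Constants may depend on $n$ and $T$. For a homogeneous polynomial $Q$ we write
$\|Q\|$ for the maximum of $|Q|$ on $\Sp$, which is also its maximum on
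$\overline B$. The Fourier transform is
$\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

\subsection{Spherical harmonics and the algebra $A$}

The facts on spherical harmonics and multipliers recalled here can be found in
\cite[Chapter III, \S3]{St} and \cite[Chapter IV]{SW}.

On $\Sp$, the space $\Hj$ is orthogonal to all polynomials of degree less than
$j$. Its dimension $\nu_j$ is at most $Cj^{n}$. If $(Y_{j\ell})_\ell$ is an
orthonormal basis of $\Hj$ in $L^2(\sigma)$, then there is a polynomial $z_j$
of one variable, with the parity of $j$, such that
\begin{equation}\label{addition}
\sum_\ell Y_{j\ell}(\theta)Y_{j\ell}(\omega)=z_j(\theta\cdot\omega),\qquad
\sum_\ell Y_{j\ell}(\theta)^2=\nu_j,\qquad \theta,\omega\in\Sp .
\end{equation}
For every $q$ there are $N$ and $C$ such that the component $Z_j$ of degree
$j\ge1$ of any $w\in C^\infty(\Sp)$ satisfies
\begin{equation}\label{rapid}
\|Z_j\|\le C\,j^{-q}\,\|w\|_{C^N(\Sp)} .
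\end{equation}

A homogeneous polynomial $Q$ of degree at most $j$ restricts to a
trigonometric polynomial of degree at most $j$ on each great circle.
Bernstein's inequality bounds its tangential derivatives by $j\|Q\|$, and
Euler's identity does the same for the radial derivative. Hence
\begin{equation}\label{bernstein}
\max_{\overline B}|\nabla Q|\le 2j\,\|Q\|
\quad\text{and, by iteration,}\quad
\|Q\|_{C^N(\Sp)}\le C_N\,j^N\|Q\| .
\end{equation}

For $Y\in\Hj$, $j\ge1$, one has
\begin{equation}\label{bochner}
\widehat{\pv K_Y}(\xi)=\gamma_j\,Y(\xi'),\qquad
\widehat{K_Y\chi_{B^c}}(\xi)=\phi_j(|\xi|)\,Y(\xi'),
\end{equation}
where $\gamma_j=i^{-j}\pi^{n/2}\,\Gamma(\frac j2)/\Gamma(\frac{n+j}2)$, so that
$|\gamma_j|\simeq j^{-n/2}$. The second identity is Bochner's relation. All we
need to know about $\phi_j$ is that it does not depend on $Y\in\Hj$. By the
first identity, the multiplier of $T$ is $m(\xi')$, where
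$$
m=\sum_j\gamma_jP_j\quad\text{on }\Sp .
$$

Let $w=\lambda+\sum_{j\ge1}Z_j$ be a smooth complex function on $\Sp$. The
operator $W$ with multiplier $w(\xi')$ is convolution with
$\lambda\delta_0+\pv k$, where $k=\sum_j\gamma_j^{-1}K_{Z_j}$. By
\eqref{rapid} and \eqref{bernstein} there is $N_0=N_0(n)$ such that
\begin{equation}\label{kernel}
|x|^n|k(x)|+|x|^{n+1}|\nabla k(x)|\le C\,\|w\|_{C^{N_0}(\Sp)},\qquad x\ne0 .
\end{equation}
The elements of $A$ are exactly the operators $W$ with
$w(-\theta)=\overline{w(\theta)}$. Such an operator is invertible in $A$ if and
only if $w$ has no zeros.

\subsection{Division by a fixed polynomial}

An estimate of the following kind is also used in \cite[Section 4]{MOV}.

\begin{lemma}\label{division}
Let $D\neq0$ be a homogeneous polynomial that divides every $P_j$, and write
$P_j=DQ_j$. Then $\sum_j j^q\,\|Q_j\|_{C^N(\Sp)}<\infty$ for all $q$ and $N$.
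\end{lemma}

\begin{proof}
Let $e=\deg D$. By \eqref{rapid} and \eqref{bernstein} it suffices to show that
$\|Q_j\|\le Cj^e\|P_j\|$. Choose $a\in\Sp$ with $|Q_j(a)|=\|Q_j\|$, put
$r=1/(8j)$, and let $B'\subset\overline B$ be the closed ball with center
$(1-r)a$ and radius $r$. By \eqref{bernstein}, $|Q_j|\ge\frac12\|Q_j\|$ on
$B'$. The polynomial $x\mapsto D((1-r)a+rx)$ has leading homogeneous part
$r^eD(x)$. All norms on the polynomials of degree at most $e$ are equivalent,
so $\max_{B'}|D|\ge c\,r^e$ with $c=c(D)>0$. Therefore
$\|P_j\|\ge\frac c2\,r^e\|Q_j\|$.
\end{proof}

\subsection{A logarithmic kernel and the iterated maximal operator}

Let $\rho(x)=\big||x|-1\big|$ be the distance from $x$ to $\Sp$, and set
$$
h(x)=\log\frac3{\rho(x)}\quad\text{if }|x|<2,\qquad
h(x)=\frac1{|x|^{n+1}}\quad\text{if }|x|\ge2 .
$$
Note that $h\ge1$ on $2B$ and that $h\in L^q(\Rn)$ for $1\le q<\infty$. The
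next lemma takes the place of the $BMO$ and Orlicz space estimates of
\cite{MOPV}.

\begin{lemma}\label{log}
For every locally integrable $g$ we have $\int h\,|g|\le C\,M^2g(0)$.
\end{lemma}

\begin{proof}
Summing over dyadic annuli, the integral over $|x|\ge2$ is at most $C\,Mg(0)$.
This is at most $C\,M^2g(0)$, since $|g|\le Mg$ almost everywhere.

For $0<t<3$ and $\omega\in\Sp$, the inclusion
$B(\omega,2t)\subset B((1+t)\omega,3t)$ gives
$$
t^{-n}\int_{B(\omega,2t)}|g|\le C\,Mg((1+t)\omega).
$$
A point $x\ne0$ with $\rho(x)<t$ lies in $B(\omega,2t)$ whenever
$|\omega-x'|<t$, and these $\omega$ form a set of measure at least
$c\,t^{n-1}$. Integrating in $\omega$, we obtain
$$
\frac1t\int_{\{\rho<t\}}|g|\le C\int_\Sp Mg((1+t)\omega)\,d\sigma(\omega).
$$
Now integrate over $0<t<3$. The result is
\[
\int_{\{\rho<3\}}|g|\,\log\frac3\rho\le C\int_{4B}Mg\le C\,M^2g(0).\qedhere
\]
\end{proof}

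\section{Proof of the sufficient condition}

We first estimate the two types of expression that appear in \eqref{model}.

\begin{lemma}\label{offsupport}
Let $W$ have multiplier $w(\xi')$, where $w\in C^\infty(\Sp)$, and let
$Y\in\Hj$, $j\ge1$. Then $W(K_Y\chi_{B^c})$ on $\{|x|<1\}$, and
$W(\pv K_Y\chi_B)$ on $\{|x|>1\}$, are functions bounded in absolute value by
$$
C\,\|w\|_{C^{N_0}(\Sp)}\,\|Y\|\,h(x),
$$
with $C$ depending only on $n$.
\end{lemma}

\begin{proof}
We may assume that $\|w\|_{C^{N_0}(\Sp)}=\|Y\|=1$. Then
$|K_Y(y)|\le|y|^{-n}$, and the kernel $k$ of $W$ satisfies \eqref{kernel}. In
both cases $x$ is off the support of the distribution to which $W$ is applied,
so the value at $x$ is obtained by testing that distribution against
$k(x-\cdot)$.

Let $|x|<1$. For $|y|\ge1$ we have $|x-y|\ge\rho(x)$ and
$|y|\ge\max(1,|x-y|/2)$. Hence
$$
\Big|\int_{B^c}k(x-y)K_Y(y)\,dy\Big|
\le C\int_{\rho(x)\le|z|\le3}\frac{dz}{|z|^n}
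+C\int_{|z|>3}\frac{dz}{|z|^{2n}}\le C\,h(x).
$$

Let $|x|>1$. Since $K_Y$ has mean zero on spheres centered at the origin,
$$
W(\pv K_Y\chi_B)(x)=\int_B\big(k(x-y)-k(x)\big)K_Y(y)\,dy .
$$
If $|y|<|x|/2$, the integrand is at most $C|x|^{-n-1}|y|^{1-n}$. These $y$
therefore contribute at most $C|x|^{-n-1}\le C\,h(x)$. Other points $y\in B$
exist only when $|x|<2$. They satisfy $|y|\ge1/2$ and
$\rho(x)\le|x-y|\le3$, so they contribute at most
$C+C\log(3/\rho(x))\le C\,h(x)$.
\end{proof}

\begin{prop}\label{solve}
If (iii) holds, there is a function $b$ with $|b|\le C\,h$ and
$Tb=K\chi_{B^c}$.
\end{prop}

\begin{proof}
Let $d=\deg P$ and let $u(\xi')$ be the multiplier of $U$. Then $u$ is smooth,
has no zeros, and $m=\gamma_dPu$ on $\Sp$. Write $P_j=PQ_j$ and set
$v_j=Q_j/(\gamma_du)$. By Lemma~\ref{division}, each $C^N(\Sp)$ norm of $v_j$
decreases faster than any power of $j$. On $\Sp$ we have
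\begin{equation}\label{vj}
P_j=m\,v_j\qquad\text{and}\qquad\sum_j\gamma_jv_j=1 .
\end{equation}
The second identity follows from the first, because $m=\sum\gamma_jP_j$ and
$m\ne0$ on a dense subset of $\Sp$.

For those $j$ with $P_j\neq0$, let $K_{j\ell}=K_{Y_{j\ell}}$, and let
$W_{j\ell}$ be the operator with multiplier $w_{j\ell}(\xi')$, where
$$
w_{j\ell}=\nu_j^{-1}\,v_j\,Y_{j\ell}.
$$
By \eqref{addition}, $\sum_\ell w_{j\ell}Y_{j\ell}=v_j$ and
$\|Y_{j\ell}\|\le\nu_j^{1/2}$. The latter bound, \eqref{bernstein} and the
rapid decrease of the $v_j$ give
\begin{equation}\label{summable}
\sum_{j,\ell}\|w_{j\ell}\|_{C^{N_0}(\Sp)}\,\|Y_{j\ell}\|<\infty .
\end{equation}
In particular, the series
\begin{equation}\label{inside}
b=\sum_{j,\ell}W_{j\ell}\big(K_{j\ell}\chi_{B^c}\big)
\end{equation}
converges in $L^2(\Rn)$. By \eqref{bochner},
$\hat b(\xi)=\sum_j\phi_j(|\xi|)\,v_j(\xi')$. Thus, by \eqref{vj} and
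\eqref{bochner},
$$
m(\xi')\,\hat b(\xi)=\sum_j\phi_j(|\xi|)\,P_j(\xi')
=\widehat{K\chi_{B^c}}(\xi),
$$
which says that $Tb=K\chi_{B^c}$.

Now replace each truncated kernel in \eqref{inside} by the full distribution
$\pv K_{j\ell}$. The Fourier transform of the resulting series converges
uniformly to
$$
\sum_{j,\ell}\gamma_j\,w_{j\ell}\,Y_{j\ell}=\sum_j\gamma_jv_j=1 ,
$$
so its sum is $\delta_0$. Subtracting \eqref{inside}, we get the identity of
tempered distributions
\begin{equation}\label{outside}
b=\delta_0-\sum_{j,\ell}W_{j\ell}\big(\pv K_{j\ell}\chi_B\big).
\end{equation}
Apply Lemma~\ref{offsupport} to the terms of \eqref{inside} on $\{|x|<1\}$ and
to the terms of \eqref{outside} on $\{|x|>1\}$. In view of \eqref{summable},
$|b|\le C\,h$ almost everywhere.
\end{proof}

We can now prove (i) for $1<p<\infty$. For $f\in L^2$, Plancherel's theorem and
Proposition~\ref{solve} give
$$
T^1f(0)=\int b(-y)\,Tf(y)\,dy .
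$$
Both sides are continuous in $f\in L^p$, because $K\chi_{B^c}$ and $b$ belong
to $L^{p'}$ and $T$ is bounded on $L^p$. The identity therefore holds for all
$f\in L^p$, and Lemma~\ref{log} yields
$$
|T^1f(0)|\le C\,M^2(Tf)(0),
$$
with $C$ independent of $p$. Since $T$ and $M$ commute with translations and
dilations, the same bound holds at every point and at every level $\epsilon$.

\section{Proof of the necessary condition}

If $n=1$, then $T$ is a multiple of the Hilbert transform and (iii) holds with
$U=I$. So let $n\ge2$, and assume (ii).

\begin{lemma}\label{domination}
For each $j$ there is a constant $C_j$ such that $|P_j|\le C_j\,|m|$ on $\Sp$.
\end{lemma}

\begin{proof}
Let $j$ be odd. By (ii), $\|T^sf-T^tf\|_2\le C\|Tf\|_2$ for all $0<s<t$. By
Plancherel's theorem, the Fourier transform of $K\chi_{\{s<|y|\le t\}}$ is at
most $C|m(\xi')|$ in absolute value for almost every $\xi$, and by continuity
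for every $\xi\ne0$. Fix $\theta\in\Sp$ and put
$$
G(t)=\int_\Sp\Omega(\omega)\,e^{-it\theta\cdot\omega}\,d\sigma(\omega),\qquad
F(t)=\int_1^tG(s)\,\frac{ds}s .
$$
In polar coordinates, the preceding bound at $\xi=\theta$ gives
$$
|F(t)|\le C\,|m(\theta)|,\qquad t>0 .
$$
Choose an odd Schwartz function $\psi$ on $\R$ with $\hat\psi=z_j$ on $[-1,1]$.
It does not depend on $\theta$. Using \eqref{addition}, the fact that $G\psi$
is even, and $G(t)=tF'(t)$, we find
$$
P_j(\theta)=\int_\Sp\Omega(\omega)\,z_j(\theta\cdot\omega)\,d\sigma(\omega)
=\int_\R G(t)\psi(t)\,dt=-2\int_0^\infty F(t)\,\big(t\psi(t)\big)'\,dt .
$$
There are no boundary terms, since $F$ is bounded and $t\psi(t)$ tends to zero
at $0$ and at $\infty$. The last integral is at most $C_j|m(\theta)|$ in
absolute value.
\end{proof}

The second lemma expresses the familiar fact that the common zeros of coprime
polynomials are too few to separate space (compare \cite[\S4.5]{BCR}).

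\begin{lemma}\label{sign}
Let $Q_j$ be real homogeneous polynomials, not all zero, with no non-constant
common factor. Let $u$ be a real continuous function on $\Sp$ such that every
zero of $u$ is a zero of all the $Q_j$. Then $u$ does not change sign.
\end{lemma}

\begin{proof}
Extend $u$ to $\Rn\setminus\{0\}$ as a homogeneous function of degree $0$, and
suppose that it takes both signs. The sets $\{u>0\}$ and $\{u<0\}$ are open and
$n\ge2$, so we can pick linearly independent points, one in each. In suitable
linear coordinates $(y,t)\in\R^{n-1}\times\R$ these points are $(y_0,0)$ and
$(y_0,1)$, with $y_0\ne0$. For every $y$ near $y_0$, the function $u(y,\cdot)$
changes sign on $[0,1]$. Hence the polynomials $Q_j(y,\cdot)$ have a common
zero.

By Gauss's lemma, the $Q_j$ are also coprime in the principal ideal domain
$\R(y)[t]$. Clearing denominators in B\'ezout's identity, we obtain a finite sum
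$$
\sum_jA_j(y,t)\,Q_j(y,t)=r(y),
$$
where the $A_j$ are polynomials and $r$ is a non-zero polynomial in $y$ alone.
But then $r$ vanishes in a neighborhood of $y_0$, which is impossible.
\end{proof}

We now prove (iii). Let $d$ be the least index with $P_d\ne0$. Let $D$ be a
greatest common divisor of all the $P_j$. It is homogeneous, being a factor of
$P_d$. Write $P_j=DQ_j$ and
$$
u=\sum_j\frac{\gamma_j}{\gamma_d}\,Q_j,\qquad\text{so that}\qquad
m=\gamma_d\,D\,u\quad\text{on }\Sp .
$$
The function $u$ is smooth by Lemma~\ref{division}. It is real, because only
odd $j$ occur. Cancel $D$ in Lemma~\ref{domination}. Since $D\ne0$ on a dense
subset of $\Sp$, we get by continuity
\begin{equation}\label{quotients}
|Q_j|\le C_j'\,|u|\quad\text{on }\Sp,\ \text{for every }j .
\end{equation}
By Lemma~\ref{sign}, $u$ does not change sign. As $Du$ is not identically zero,
$$
\int_\Sp D\,m\,d\sigma=\gamma_d\int_\Sp D^2u\,d\sigma\ne0 .
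$$
However, $m=\sum_{j\ge d}\gamma_jP_j$ is orthogonal to every polynomial of
degree less than $d$. So $\deg D\ge d$. Since $D$ divides $P_d$, we may
normalize it so that $D=P_d$ and $Q_d=1$.

Thus $P=P_d$ divides every $P_j$, and \eqref{quotients} with $j=d$ shows that
$u$ has no zeros. Moreover $u$ is even, because each non-zero $Q_j$ has even
degree $j-d$. The operator $U$ with multiplier $u(\xi')$ is therefore an
invertible element of $A$. If $R$ is the Riesz transform associated with $P$,
the identity $m=\gamma_dPu$ says that $T=R\circ U$. This proves (iii).

\section{Integrable functions and even kernels}

\subsection{The case $p=1$ of the pointwise estimate}

This case follows from the case $p=2$ by a standard regularization (compare
\cite{CC}). Let $f\in L^1$, with $Tf$ defined almost everywhere as a principal
value. We may assume that $Tf$ is locally integrable, since otherwise
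$M(Tf)\equiv\infty$. We claim that
\begin{equation}\label{duality}
\int\varphi\,Tf=-\int f\,T\varphi,\qquad\varphi\in C_c^\infty(\Rn).
\end{equation}

Let $f=g+\beta$ be the Calder\'on--Zygmund decomposition at height $s$. Let
$\eta$ be the integral of $|f|$ over the union of the selected cubes, so that
$\eta\to0$ as $s\to\infty$. If $E$ is the union of the usual dilates of these
cubes, then \cite[Chapter II]{St}
$$
\|g\|_2^2\le Cs\|f\|_1,\qquad\|\beta\|_1\le2\eta,\qquad|E|\le\frac{C\eta}s,
\qquad\int_{E^c}|T\beta|\le C\eta .
$$
Consequently
$$
\Big|\int\varphi\,(Tf-Tg)\Big|\le\int_E|\varphi\,Tf|
+C\|\varphi\|_\infty\big(|E|^{1/2}\|g\|_2+\eta\big)\longrightarrow0
\quad\text{as }s\to\infty .
$$
Also $\int\varphi\,Tg=-\int g\,T\varphi\to-\int f\,T\varphi$, because
$T\varphi$ is bounded. This proves \eqref{duality}, and hence
$\varphi*Tf=(T\varphi)*f=T(\varphi*f)$.

Take $\varphi\ge0$ supported in $B$ with integral $1$, and let
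$\varphi_r=r^{-n}\varphi(\cdot/r)$. The convolution of $\varphi_r$ with the
normalized characteristic function of $B(0,t)$ is supported in
$\overline{B(0,r+t)}$ and is at most $C(r+t)^{-n}$. It follows that
$M(\varphi_r*Tf)\le C\,M(Tf)$ everywhere. Applying (i) to $\varphi_r*f\in L^2$
we get
$$
|T^\epsilon(\varphi_r*f)(x)|\le C\,M^2(\varphi_r*Tf)(x)\le C\,M^2(Tf)(x).
$$
Let $r\to0$. The left hand side tends to $|T^\epsilon f(x)|$, because the
truncated kernel is bounded. The proof of Theorem~\ref{main} is complete.

\subsection{Even kernels}

Sections 4 and 5 apply as well to even $\Omega$, with ``even'' in place of
``odd'' for the indices $j$ and for the function $\psi$. In that case the
multipliers $w_{j\ell}$ are even. For even $w$, Lemma 5 of \cite{MOV}, in the
version for $B^c$ stated after its proof, gives together with \eqref{kernel}
$$
\|W(K_Y\chi_{B^c})\|_\infty\le C\,\|w\|_{C^{N_0}(\Sp)}\,\|Y\|_{C^1(\Sp)} .
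$$
The series \eqref{inside} then converges in $L^\infty$, so that
$|b(x)|\le C(1+|x|)^{-n-1}$ and $T^*f\le C\,M(Tf)$. With that one additional
lemma, the argument above thus also proves the main theorem of \cite{MOV}.

\end{document}
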